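\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}^{\times}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact value of the Chevalley-Bass number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a closed formula for the Chevalley-Bass number of a field of characteristic zero whose maximal abelian subfield has finite degree. It involves only the number of roots of unity in the field and one conductor. We then remove all hypotheses: for an arbitrary field, we decide whether the Chevalley-Bass number exists and give its value. We also show that the splitting field of a rational polynomial of degree $m$ has Chevalley-Bass number at most $\exp(O(m/\log m))$.
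\end{abstract}

\section{Introduction}

Let $K$ be a field, and let $\zeta_n$ generate the group $\mu_n$ of $n$th roots of unity in an algebraic closure of $K$. Following Bilu \cite{Bilu}, call a positive integer $\Lambda$ \emph{suitable} for $K$ if
\begin{equation}\label{eq:def}
K^\times\cap (K(\zeta_{\Lambda n})^\times)^{\Lambda n}\subseteq (K^\times)^n\qquad\text{for all } n\geq 1.
\end{equation}
The least suitable integer, if there is one, is the \emph{Chevalley-Bass number} of $K$. It exists when $K$ has characteristic $0$ and its maximal abelian subfield $K_{\ab}$ has finite degree over $\Q$. This goes back to Chevalley \cite{Chevalley}, Bass \cite{Bass} and Smith \cite{Smith}; see \cite{Bilu} for this level of generality.

For such a field, let $\lambda$ be the number of roots of unity in $K$, let $f$ be the conductor of $K_{\ab}$, and let $f'$ be the largest divisor of $\lcm(4,f)$ composed of primes dividing $\lambda$. The best previous result is due to Gillibert, Gillibert and Ranieri \cite[Theorem~1.1]{GGR}, who proved that the Chevalley-Bass number $\Lambda$ satisfies
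\begin{equation}\label{eq:GGR}
\lcm\left(4,\lambda,f'/\lambda\right)\mid\Lambda\mid f'.
\end{equation}
They showed by examples that $\Lambda$ can lie at either end of this range or strictly inside it, and they gave an algorithm which locates it by computing maps between cohomology groups.

\medskip

Our main result replaces \eqref{eq:GGR} by an equality. We regard Dirichlet characters as continuous characters of $\Zh=\prod_q\Z_q^\times=\Gal(\Q(\mu_\infty)/\Q)$.

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic $0$ with $[K_{\ab}:\Q]<\infty$, containing exactly $\lambda$ roots of unity. Let $X$ be the group of Dirichlet characters of $K_{\ab}$. Let $X_0$ consist of those elements of $X$ which are $\lambda$th powers of Dirichlet characters (of any conductor), and let $f_0$ be the least common multiple of the conductors of the elements of $X_0$. Then the Chevalley-Bass number of $K$ is
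$$
\Lambda=\lcm\Bigl(4,\ \lambda,\ \prod_{p\mid\lambda}p^{\ord_p(f_0)}\Bigr).
$$
\end{theorem}

Membership in $X_0$ is a local condition: for every prime $q$, the character must be trivial on the $\lambda$th roots of unity of $\Z_q^\times$. Here are some consequences.
\begin{enumerate}
\item The number $\Lambda$ can be read off from one explicit subgroup of $(\Z/f\Z)^\times$ (see \S\ref{sub:computation}).
\item A quadratic field has $\Lambda=4$, with the following exceptions. For $\Q(\sqrt{-3})$ one has $\Lambda=12$. For $\Q(\sqrt{2r})$, where $r$ is a possibly empty product of distinct primes congruent to $1$ modulo $4$, one has $\Lambda=8$.
\item For given $\lambda$ and $f'$, every value allowed by \eqref{eq:GGR} occurs (Proposition~\ref{prop:all}). So no sharper statement involving only $\lambda$ and $f'$ is possible.
\end{enumerate}

We deduce Theorem~\ref{thm:main} from a result that holds for every field. For a prime $p\neq\chr K$, let $M_p$ be the field obtained by adjoining to $K$ all roots of unity of order prime to $p$, together with $\zeta_4$ if $p=2$. Define the following elements of $\{0,1,\dots,\infty\}$:
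\begin{itemize}
\item $w_p$, where $p^{w_p}$ is the number of roots of unity of $p$-power order in $K$;
\item $h_p$, the supremum of the $k$ such that $M_p$ contains a cyclic extension of $K$ of degree $p^k$;
\item if $0<w_p<\infty$, the number $c_p$ such that $M_p(x^{1/p^{w_p}}:x\in K)$ contains exactly $p^{c_p}$ roots of unity of $p$-power order.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $K$ be any field. For each prime $p$, put
$$
k_p:=\begin{cases}
0&\text{if $p=\chr K$ or $w_p=0$,}\\
h_p&\text{if $h_p<w_p$ or $w_p=\infty$,}\\
c_p-w_p&\text{otherwise.}
\end{cases}
$$
A positive integer $\Lambda$ is suitable for $K$ if and only if $\ord_p(\Lambda)\geq k_p$ for all $p$. Hence $K$ has a Chevalley-Bass number if and only if all the $k_p$ are finite and almost all vanish, and this number is then $\prod_p p^{k_p}$.
\end{theorem}

In two large classes of fields the existence criterion takes a simple form.

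\begin{corollary}\label{cor:existence}
\begin{enumerate}
\item[(i)] A field of characteristic $0$ containing exactly $\lambda<\infty$ roots of unity has a Chevalley-Bass number if and only if every prime dividing $\lambda$ has finite ramification index in $K_{\ab}$.
\item[(ii)] A field of positive characteristic has a Chevalley-Bass number if and only if its group of roots of unity is divisible. The number is then $1$.
\end{enumerate}
\end{corollary}

The proofs work with radicals. In \S\ref{sub:radicals} we show that, when $\zeta_p\in K$, the $p$-part of $\Lambda$ is the exponent of the $p$-primary torsion of $M_p^\times/K^\times$. This sharpens the approach of Smith \cite{Smith}, who bounded the orders of such radicals in terms of roots of unity. The torsion subgroup in question is the cogalois group of Greither and Harrison \cite{GH}, and radicals in a closely related cyclotomic extension are studied in \cite{CPPP}. By Schinzel's theorem on abelian binomials \cite{Schinzel}, each of our radicals is a root of unity times a Kummer radical. The two factors need not lie in $M_p$, and the key step (Lemma~\ref{lem:key}) determines exactly which roots of unity occur.

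Finally, Bilu \cite[\S6.3]{Bilu} asked for better bounds on the Chevalley-Bass number of a splitting field. Let $\Lambda^*(m)$ be its maximum over the splitting fields of polynomials of degree $m$ in $\Q[t]$. It is shown in \cite{GGR} that $\log\Lambda^*(m)\leq\frac m3\log3+O(\log m)$.

\begin{proposition}\label{prop:splitting}
There is an absolute constant $C$ such that, for all large $m$,
$$
m^{0.77}\leq\log\Lambda^*(m)\leq C\,\frac{m}{\log m}.
$$
\end{proposition}

\begin{remark}\label{rem:smooth}
The exponent $0.77$ comes from a theorem of Baker and Harman \cite{BH} on smooth shifted primes. Granting the main result of the recent preprint \cite{OpenAI}, the same proof gives $\log\Lambda^*(m)=m^{1-o(1)}$. Nothing else here depends on that preprint. We do not know whether $m/\log m$ is the true order of magnitude.
\end{remark}

\section{Proofs}

Let $K$ be any field, let $K_\infty:=K(\mu_\infty)$, and let $G:=\Gal(K_\infty/K)$, an abelian profinite group. When a prime $p\neq\chr K$ is fixed, we drop the index $p$ from $M_p,w_p,h_p,c_p$, and we write $W:=\mu_{p^\infty}$. A \emph{radical} is an element $\beta\in K_\infty^\times$ whose class modulo $K^\times$ has $p$-power order. The \emph{order} of a radical always means the order of this class. Note that $\sigma\beta/\beta\in W$ for all $\sigma\in G$.

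\subsection{Characterisation of the Chevalley-Bass number by radicals}\label{sub:radicals}

We use the following theorem of Chevalley \cite{Chevalley}; see \cite[Theorem~3.1]{Bilu}. Let $F$ be a field and $p\neq\chr F$ a prime, and assume that $\zeta_4\in F$ if $p=2$. Then
\begin{equation}\label{eq:chevalley}
F^\times\cap(F(\zeta_{p^t})^\times)^{p^t}=(F^\times)^{p^t}\qquad\text{for all }t\geq0.
\end{equation}
We also need a form of Schinzel's theorem \cite{Schinzel}, whose short proof we include.

\begin{lemma}\label{lem:schinzel}
Assume that $w<\infty$. Every radical can be written as $\xi\gamma$, with $\xi\in W$ and $\gamma$ in
$$
E:=\{\gamma\in K_\infty^\times~|~\gamma^{p^w}\in K^\times\}.
$$
\end{lemma}

\begin{proof}
Choose $\sigma\in G$ which moves $\zeta_{p^{w+1}}$. The endomorphism $\xi\mapsto\sigma\xi/\xi$ of $W\simeq\Q_p/\Z_p$ has kernel $\mu_{p^w}$, so it is surjective. Given a radical $\beta$, choose $\xi\in W$ with $\sigma\xi/\xi=\sigma\beta/\beta$. Then $\gamma:=\beta/\xi$ is a radical fixed by $\sigma$. Since $G$ is abelian, for each $\tau\in G$ the element $\tau\gamma/\gamma$ of $W$ is also fixed by $\sigma$, so it lies in $\mu_{p^w}$. Thus $\gamma^{p^w}$ is fixed by $G$.
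\end{proof}

Put $\kappa_p:=0$ if $p=\chr K$ or $\zeta_p\notin K$. Otherwise, let $p^{\kappa_p}$ be the supremum of the orders of the radicals lying in $M_p$.

\begin{proposition}\label{prop:radicals}
A positive integer $\Lambda$ is suitable if and only if $\ord_p(\Lambda)\geq\kappa_p$ for all primes $p$.
\end{proposition}

\begin{proof}
Assume that the inequalities hold, and let $x\in K^\times$ be a $\Lambda n$th power in $K(\zeta_{\Lambda n})$. Fix a prime $p$, and put $j:=\ord_p(\Lambda)$ and $t:=\ord_p(\Lambda n)$. Write $x=\beta^{p^t}$ with $\beta\in K(\zeta_{\Lambda n})$. It is enough to show, for each $p$, that $x$ is a $p^{t-j}$th power in $K$.
\begin{itemize}
\item If $p=\chr K$, then $\beta$ is both separable and purely inseparable over $K$, so $\beta\in K$.
\item If $p\neq\chr K$ and $\zeta_p\notin K$, Lemma~\ref{lem:schinzel} gives $\beta=\xi\gamma$ with $\gamma\in K^\times$. Then $\xi^{p^t}\in W\cap K=\{1\}$, so $x=\gamma^{p^t}$.
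\item If $p\neq\chr K$ and $\zeta_p\in K$, note that $K(\zeta_{\Lambda n})\subseteq M(\zeta_{p^t})$. By \eqref{eq:chevalley} with $F=M$, we may take $\beta\in M$. As $j\geq\kappa_p$, we have $\beta^{p^j}\in K$, and $x=(\beta^{p^j})^{p^{t-j}}$.
\end{itemize}

Conversely, assume that $\Lambda$ is suitable and that $j:=\ord_p(\Lambda)<\kappa_p$ for some $p$. Then $p\neq\chr K$, $\zeta_p\in K$, and $M$ contains a radical $\beta$ of order exactly $p^{j+1}$. The element $x:=\beta^{p^{j+1}}$ is not a $p$th power in $K$, since otherwise $\beta^{p^j}\in\mu_pK^\times=K^\times$.

Leave aside for a moment the case where $p=2$, $j=0$ and $\zeta_4\notin K$. In all other cases $\beta\in K(\zeta_{p^{j+1}m})$ for some $m$ prime to $p$. Take $n:=pm$, so that $\Lambda n=p^{j+1}m'$ with $m\mid m'$ and $p\nmid m'$. By \eqref{eq:def}, $x^{m'}=\beta^{\Lambda n}$ is a $p$th power in $K$. Hence so is $x$, a contradiction.

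In the remaining case $\Lambda$ is odd and $-1$ is not a square in $K$. Then $(-4)^\Lambda=(1+\zeta_4)^{4\Lambda}$ is not a square in $K$, which contradicts \eqref{eq:def} for $n=4$.
\end{proof}

\subsection{The subgroups $V_k$ and the roots of unity that occur}\label{sub:V}

Put $\eps:=1$ if $p$ is odd and $\eps:=2$ if $p=2$. For $k\geq\eps$ let $V_k:=1+p^k\Z_p$, and let $V_\infty:=\{1\}$. We use the following standard facts. The $V_k$ are exactly the closed subgroups of $V_\eps$. For finite $k$, the group $V_k$ is topologically generated by $1+p^k$, and $V_k^{\,n}=V_{k+\ord_p(n)}$. The fixed points of $V_k$ in $W$ form the group $\mu_{p^k}$.

In this subsection we assume that $0<w<\infty$. Let $U:=\Gal(K_\infty/M)$. Since $K_\infty=M(W)$ and $\zeta_{p^\eps}\in M$, the action on $W$ identifies $U$ with $V_e$, where $e$ is defined by
$$
W\cap M=\mu_{p^e}\qquad(\eps\leq e\leq\infty).
$$
Let $N:=K(x^{1/p^w}:x\in K)$. By Kummer theory, $N$ is the maximal abelian extension of $K$ of exponent dividing $p^w$. By definition, $W\cap MN=\mu_{p^c}$.

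\begin{lemma}\label{lem:key}
For $\xi\in W$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\xi\in MN$;
\item[(b)] $\xi$ is fixed by $U\cap G^{p^w}$;
\item[(c)] $\xi\gamma\in M$ for some $\gamma\in E$.
\end{enumerate}
Moreover $U\cap G^{p^w}=V_c$, and $\max(e,2w)\leq c\leq e+w$.
\end{lemma}

\begin{proof}
The field $N\cap K_\infty$ is the fixed field of $G^{p^w}$. The fields $M$, $N$ and $K_\infty$ are abelian over $K$, and $M\subseteq K_\infty$. So the modular law for the corresponding subgroups gives $MN\cap K_\infty=M(N\cap K_\infty)$, which is the fixed field of $U\cap G^{p^w}$. This proves that (a) and (b) are equivalent, and hence that $U\cap G^{p^w}=V_c$. The inclusions $U^{p^w}\subseteq V_c\subseteq U$ give $e\leq c\leq e+w$. Since $\zeta_{p^{2w}}\in N$, we have $c\geq2w$.

As $E\subseteq N$, (c) implies (a). Now assume (b). If $e=\infty$, then $\xi\in M$ and we take $\gamma=1$. Otherwise $\xi\in\mu_{p^{e+w}}$, so $u\xi/\xi\in\mu_{p^w}$ for all $u\in U=V_e$. Since $G$ acts trivially on $\mu_{p^w}$, the map $u\mapsto u\xi/\xi$ is a continuous homomorphism. By (b), it factors through the closed subgroup $U/(U\cap G^{p^w})$ of $G/G^{p^w}$.

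A character of a closed subgroup of a profinite abelian group extends to the whole group. As $G/G^{p^w}$ is killed by $p^w$, we obtain a continuous homomorphism $\rho:G\to\mu_{p^w}$ with $\rho(u)=u\xi/\xi$ for all $u\in U$. Kummer theory provides $\gamma\in E$ with $\sigma\gamma/\gamma=\rho(\sigma)^{-1}$ for all $\sigma\in G$. Then $\xi\gamma$ is fixed by $U$, so it lies in $M$.
\end{proof}

\subsection{Proof of the main results}\label{sub:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:radicals}, we must show that $\kappa_p=k_p$. We may assume that $p\neq\chr K$ and $w>0$. Let $k\leq w$ be finite. By Kummer theory, $M$ contains a radical of order $p^k$ if and only if it contains a cyclic extension of $K$ of degree $p^k$. Hence
$$
\min(\kappa_p,w)=\min(h,w).
$$
This gives $\kappa_p=h$ if $h<w$ or $w=\infty$.

Assume now that $w$ is finite and $h\geq w$, so that $\kappa_p\geq w$. Consider a radical $\beta=\xi\gamma$, where $\xi$ is a primitive $p^s$th root of unity and $\gamma\in E$. Then $\beta^{p^w}\equiv\xi^{p^w}$ modulo $K^\times$, and this class has order $p^{\max(0,s-2w)}$. So $\beta$ has order at most $p^w$ if $s\leq2w$, and order exactly $p^{s-w}$ if $s>2w$.

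By Lemma~\ref{lem:schinzel}, every radical in $M$ has this form. By Lemma~\ref{lem:key}, the values of $s$ that occur for radicals in $M$ are exactly the integers $0\leq s\leq c$. If $c>2w$, it follows that $\kappa_p=c-w$, also when $c=\infty$. If $c=2w$, it follows that $\kappa_p\leq w$, so again $\kappa_p=w=c-w$.
\end{proof}

In characteristic $0$, the Kronecker--Weber theorem identifies $G$ with the closed subgroup of $\Zh$ fixing $K_{\ab}$. We view the $V_k$ as subgroups of the factor $\Z_p^\times$ of $\Zh$. If $\zeta_p\in K$, then $U=G\cap V_\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p\nmid\lambda$, then $k_p=0$. Let $p\mid\lambda$, so that $w=\ord_p(\lambda)$. For every prime $q\nmid pf$, the extension $K(\zeta_q)/K$ is cyclic of degree $q-1$ and lies in $M$. Dirichlet's theorem on primes in progressions therefore gives $h=\infty$, so $k_p=c-w$. Since $G$ is open, $e$ and $c$ are finite.

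The group $G^{p^w}/G^\lambda$ is killed by an integer prime to $p$, and $V_\eps$ is a pro-$p$ group. So Lemma~\ref{lem:key} gives
$$
V_c=V_\eps\cap G^{p^w}=V_\eps\cap G^\lambda.
$$
Because $V_\eps\cap(\Z_p^\times)^\lambda=V_{\eps+w}$, this shows that $c-w\geq\eps$.

Let $T$ be the kernel of the $\lambda$th power map on $\Zh$. An element $v\in\Zh$ lies in $GT$ if and only if $v^\lambda\in G^\lambda$. Hence, for $k\geq\eps$,
$$
V_k\subseteq GT\iff V_{k+w}\subseteq G^\lambda\iff k\geq c-w.
$$
We have proved that
\begin{equation}\label{eq:GT}
k_p=\min\{k\geq\eps~|~V_k\subseteq GT\}.
\end{equation}

By Pontryagin duality, the Dirichlet characters trivial on $T$ are exactly the $\lambda$th powers. So the characters trivial on the open subgroup $GT$ are exactly those of $X_0$. A character is trivial on $V_k$ if and only if $p^{k+1}$ does not divide its conductor. Thus \eqref{eq:GT} says that $k_p=\max(\eps,\ord_p(f_0))$. Finally $k_p\geq w$, because $c\geq2w$. So $k_p=\max(\eps,w,\ord_p(f_0))$, which is the $p$-adic valuation of the stated formula.
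\end{proof}

In this situation $e=\ord_p(f')$. So \eqref{eq:GGR} is recovered from $k_p\geq\eps$ and the inequalities of Lemma~\ref{lem:key}.

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
Suppose first that $K$ is any field and that $0<w<\infty$. If $e$ is finite, then so are $c$ and $k_p$. If $e=\infty$, then $M$ contains $W$, hence radicals of unbounded order, and $k_p=\kappa_p=\infty$.

(i) Only the primes $p\mid\lambda$ can have $k_p\neq0$. The inertia group of $p$ in $K_{\ab}/\Q$ is $\Z_p^\times/(G\cap\Z_p^\times)$. It is finite if and only if $G\cap V_\eps=V_e$ is nontrivial, that is, if and only if $e<\infty$.

(ii) Let $\ell:=\chr K$ and $p\neq\ell$. The field $\F_\ell(W)$ is the compositum of $\F_\ell(\zeta_p)$ and of the fields $\F_{\ell^{p^a}}$ for $a\geq1$. If $w=\infty$, then $K$ contains all these fields. So $G=\Gal(\overline{\F}_\ell/K\cap\overline{\F}_\ell)$ has no quotient of order $p$, and $k_p=h=0$.

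Suppose that $0<w<\infty$. By Zsigmondy's theorem \cite{Zsigmondy}, for all large $a$ there is a prime $q$ modulo which $\ell$ has order $p^a$ (this argument also appears in \cite{CPPP}). Then $q\neq p$, and $\F_{\ell^{p^a}}=\F_\ell(\zeta_q)\subseteq M$. Hence $W\subseteq M$ and $k_p=\infty$.

So a suitable integer exists if and only if $w_p\in\{0,\infty\}$ for all $p\neq\ell$, and then all the $k_p$ vanish. This condition says that the group of roots of unity of $K$ is divisible.
\end{proof}

\subsection{Splitting fields}\label{sub:splitting}

In this subsection $\ell$ denotes a prime, and implied constants are absolute unless stated otherwise. Give the prime power $\ell^a$, $a\geq1$, the \emph{weight} $\ell^a/a^2$. Let $S(n)$ be the sum of the weights of all prime powers dividing $n$. The first lemma is in the spirit of the bound of Kov\'acs and Praeger \cite{KP} for abelian quotients of permutation groups.

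\begin{lemma}\label{lem:perm}
If $B=\prod_i\Z/n_i\Z$ is a quotient of a subgroup of the symmetric group $\mathfrak S_m$, then $\sum_iS(n_i)\leq4m$.
\end{lemma}

\begin{proof}
Take a minimal subgroup $H\leq\mathfrak S_m$ admitting a surjection onto $B$. The kernel lies in every maximal subgroup of $H$. So the Frattini quotient of $H$ is abelian, and $H$ is the direct product of its Sylow subgroups $P_\ell$. Each orbit of $H$ is then a product of transitive $P_\ell$-sets, one for each $\ell$. A sum of integers greater than $1$ is at most their product. Therefore each $P_\ell$ embeds in some $\mathfrak S_{m_\ell}$, with $\sum_\ell m_\ell\leq m$.

Fix $\ell$ and $a$. A Sylow $\ell$-subgroup of $\mathfrak S_{m_\ell}$ is a product of iterated wreath products of groups of order $\ell$. Hence $P_\ell$ permutes $r:=\lfloor m_\ell/\ell^{a-1}\rfloor$ disjoint blocks of size $\ell^{a-1}$. The kernel of this action on blocks has orbits of size at most $\ell^{a-1}$, so its exponent divides $\ell^{a-1}$. If $B_\ell$ is the $\ell$-part of $B$, it follows that $B_\ell/B_\ell[\ell^{a-1}]$ is a quotient of an $\ell$-subgroup of $\mathfrak S_r$. Thus
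$$
\#\{i~|~\ell^a\text{ divides }n_i\}\leq\ord_\ell(r!)\leq\frac{r}{\ell-1}\leq\frac{2m_\ell}{\ell^a}.
$$
Multiplying by $\ell^a/a^2$ and summing gives $\sum_iS(n_i)\leq(\pi^2/3)m$.
\end{proof}

\begin{lemma}\label{lem:count}
There is an absolute constant $C_1>0$ such that, for $z\geq3$, the sum of $\log n$ over all $n$ with $S(n)<z\log n$ is at most $\exp(C_1z)$.
\end{lemma}

\begin{proof}
Let $x\geq2$. By Chebyshev's estimates, there are $O(x/\log x)$ prime powers $\ell^a$ of weight at most $x$, and the sum of $\log\ell$ over them is $O(x)$. (Those with $a\geq2$ number only $O(x^{2/3})$.)

Put $y:=z\log z$, and call $\ell^a$ \emph{light} if its weight is less than $2z\log\ell$. The weight is always at least $4\ell/9$. So a light prime power has $\log\ell=O(\log z)$, and hence weight $O(y)$.

Suppose that $S(n)<z\log n$. In the sum $\log n=\sum_{\ell^a\mid n}\log\ell$, the light prime powers contribute $O(y)$. The others contribute at most $S(n)/(2z)<\frac12\log n$. Hence $\log n=O(y)$ and $S(n)=O(zy)$. The number of such $n$ is therefore at most
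$$
\exp(O(z))\sum_{n\geq1}\exp\Bigl(-\frac{S(n)}y\Bigr)\leq\exp(O(z))\prod_{\ell^a}\Bigl(1+\exp\Bigl(-\frac{\ell^a}{a^2y}\Bigr)\Bigr).
$$
By the first estimate of the proof and partial summation, the product is $\exp(O(y/\log y))=\exp(O(z))$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:splitting}]
Let $K$ be the splitting field of a rational polynomial of degree $m$, so that $\Gal(K/\Q)\leq\mathfrak S_m$. Let $g$ be the exponent of $\Gal(K_{\ab}/\Q)=\Zh/G$. For $p\mid\lambda$, the cyclic group $V_\eps/V_e$ embeds in $\Zh/G$, so $p^{e-\eps}\mid g$. As $k_p\leq e$, we get
$$
\Lambda\leq2g\prod_{p\mid\lambda}p.
$$
Some element of $\mathfrak S_m$ has order divisible by $g$. So $\log g=O(\sqrt{m\log m})$, by Landau's bound for the order of a permutation \cite{Landau}.

The group $\prod_{p\mid\lambda}(\Z/p\Z)^\times$ is a quotient of $\Gal(K/\Q)$, so $\sum_{p\mid\lambda}S(p-1)\leq4m$ by Lemma~\ref{lem:perm}. Take $z:=(\log m)/(2C_1)$, and separate the primes $p$ according to whether $S(p-1)\geq z\log(p-1)$ or not. Lemma~\ref{lem:count} gives
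$$
\sum_{p\mid\lambda}\log(p-1)\leq\frac{4m}z+\sqrt m=O\Bigl(\frac m{\log m}\Bigr).
$$
Since $\log p\leq2\log(p-1)$ for odd $p$, the upper bound follows.

For the lower bound, fix $\theta\in(0,1)$ with the following property: as $x\to\infty$, there are $x^{1-o(1)}$ primes $p\leq x$ such that $p-1$ has no prime factor exceeding $x^\theta$. Baker and Harman \cite{BH} proved this for $\theta=0.2961$, and \cite{OpenAI} asserts it for every $\theta$.

Only $O(x^{1-\theta/2})$ integers up to $x$ are divisible by a prime power $\ell^a>x^\theta$ with $a\geq2$. So there is a set $\mathcal P$ of $x^{1-o(1)}$ primes $p\leq x$ such that every prime power dividing $p-1$ is at most $x^\theta$. For $p\in\mathcal P$, the field $\Q(\zeta_p)$ is a compositum of at most $\log_2x$ cyclic fields of degree at most $x^\theta$. Thus $K:=\Q(\zeta_p:p\in\mathcal P)$ is the splitting field of a polynomial of degree at most $x^{1+\theta}\log_2x$.

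Take $x:=(m/\log_2m)^{1/(1+\theta)}$, and multiply the polynomial by linear factors to reach degree $m$. Since $\Lambda\geq\lambda\geq2^{|\mathcal P|}$, we obtain
$$
\log\Lambda^*(m)\geq m^{1/(1+\theta)-o(1)}.
$$
As $1/1.2961>0.77$, this proves the proposition, and it also justifies Remark~\ref{rem:smooth}.
\end{proof}

\subsection{Computation of the Chevalley-Bass number}\label{sub:computation}

Suppose that $K_{\ab}$ is given as the fixed field of a subgroup $G_f$ of $(\Z/f\Z)^\times=\prod_{q\mid f}(\Z/q^{\ord_q(f)}\Z)^\times$. The image $T_f$ of $T$ in this group is the product of the following subgroups:
\begin{itemize}
\item for each odd $q\mid f$, the subgroup of order $\gcd(\lambda,q-1)$ of the factor at $q$;
\item if $4\mid f$, the subgroup $\{\pm1\}$ of the factor at $2$.
\end{itemize}
(In general $T_f$ is smaller than the $\lambda$-torsion of $(\Z/f\Z)^\times$.)

Let $p\mid\lambda$. By \eqref{eq:GT}, $\ord_p(\Lambda)$ is the least $k\geq\eps$ such that $G_fT_f$ contains the class which equals $1+p^k$ at $p$ and $1$ at the other primes. So $\Lambda$ is found with $O(\log f)$ membership tests in the single group $G_fT_f$.

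\subsection{Examples}\label{sub:examples}

\subsubsection*{Quadratic fields}

For $\Q(\zeta_4)$ and $\Q(\zeta_3)$ we have $f_0=1$, so $\Lambda=4$ and $\Lambda=12$ respectively. For the other quadratic fields $\lambda=2$. The quadratic character is a square if and only if all its local components are even, that is, if and only if the discriminant is a product of positive prime discriminants. So $8\mid f_0$ exactly when the discriminant is $8$ times a product of primes congruent to $1$ modulo $4$. This proves the list given in the introduction.

Here is an explicit radical for $K=\Q(\sqrt{10})$. Let $y:=10+3\sqrt{10}$. The field $K(\sqrt y)$ is cyclic quartic of conductor $80$, so the nontrivial automorphism of $\Q(\zeta_{80})/\Q(\zeta_{40})$ changes the sign of both $\sqrt y$ and $\zeta_{16}$. Hence $\beta:=\zeta_{16}\sqrt y$ lies in $\Q(\zeta_{40})=K(\zeta_4,\zeta_5)$, although neither factor lies in $M_2$. It has order $8$, because $\beta^4=\pm\zeta_4y^2$. (For this field, the generators listed in Theorem~2 of the arXiv text of \cite{CPPP} all have order at most $4$, so they do not account for $\beta$. We have not used that theorem.)

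\subsubsection*{Fields attaining every value}

The next statement extends the examples of \cite[\S2.6]{GGR} to all parameters.

\begin{proposition}\label{prop:all}
Let $\lambda$ be an even positive integer, let $F$ be a multiple of $\lcm(4,\lambda)$ with the same prime factors as $\lambda$, and let $\lcm(4,\lambda,F/\lambda)\mid L\mid F$. Then some abelian number field with exactly $\lambda$ roots of unity has $f'=F$ and $\Lambda=L$.
\end{proposition}

\begin{proof}
For each $p\mid\lambda$, write $w,e,j$ for the $p$-adic valuations of $\lambda,F,L$, so that $\max(\eps,w,e-w)\leq j\leq e$. Choose distinct primes $q_p\nmid\lambda$ such that $a:=\ord_p(q_p-1)\geq e+w$ and $q_p-1$ is not a power of $p$. Put $s:=a-w+e-j$, so that $e\leq s\leq a$.

Let $\alpha_p$ be a character of $\Z_p^\times$ which is trivial on the torsion subgroup and whose kernel on $V_\eps$ is $V_e$. Let $\psi_p$ be a character modulo $q_p$ of order $p^s$. Let $K$ be the abelian field whose character group $X$ consists of the products
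$$
\chi=\eta\prod_{p\mid\lambda}(\alpha_p\psi_p)^{i_p},\qquad\text{$\eta$ a character modulo $\lambda$},\quad i_p\in\Z.
$$
Looking at the components at the primes $p\mid\lambda$, we see that $\max(\eps,\ord_p(f))=e$.

If $\chi$ is unramified at all the $q_p$, then $p^s\mid i_p$ for each $p$, and so $\chi=\eta$. Hence $\zeta_{p^{w+1}}\notin K$. The component of $\chi$ at a prime $q\nmid\lambda$ is trivial, unless $q=q_p$, in which case it has $p$-power order. Hence $\zeta_q\notin K$. So $K$ contains exactly $\lambda$ roots of unity, and $f'=F$.

If $\chi\in X_0$, then $\psi_p^{i_p}$ is a $p^w$th power, so its order divides $p^{a-w}$. This means that $p^{e-j}\mid i_p$, and then $\chi$ is trivial on $V_j$. Conversely, $(\alpha_p\psi_p)^{p^{e-j}}$ is trivial on $T$, so it lies in $X_0$, and its kernel on $V_\eps$ is exactly $V_j$. Thus $\max(\eps,\ord_p(f_0))=j$, and Theorem~\ref{thm:main} gives $\Lambda=L$.
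\end{proof}

\subsubsection*{Fields with infinite maximal abelian subfield}

Let $K=\Q_2$, so that $\lambda=2$. The field $M_2$ is generated by $\zeta_4$ over the maximal unramified extension of $\Q_2$, so $e=2$ and $c\leq3$. Since $\zeta_8\in N$, we have $c=3$. Since $\zeta_4\notin K$, we have $h\geq1$. Hence $\Lambda=4$.

Now let $K$ be generated by $\zeta_3$ over the maximal abelian pro-$3$ extension of $\Q$ unramified at $3$. Then $\lambda=6$, and $k_2=2$ as in the previous example. But $h_3=0$, so $\Lambda=4$. Thus the divisibility $\lambda\mid\Lambda$ can fail when $K_{\ab}$ has infinite degree, and the second case in the definition of $k_p$ is needed even for fields with finitely many roots of unity.

\end{document}
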